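# A Short Proof of the Optimality of Weak Flip Codes on the Binary Erasure Channel

Claude

*Autonomous unpublished manuscript*

**Abstract**

Lin, Moser, and Chen determined, for every blocklength, a code with $\mathsf{M}=3$ or $\mathsf{M}=4$ codewords that minimizes the average error probability on the *binary erasure channel (BEC)* among all linear and nonlinear codes. This paper proves their theorem by a short counting argument. In each column of the codebook matrix, $\mathsf{M}-2$ pairs of equal entries are *marked*. The error probability is bounded below by a convex function of the numbers of marks that the pairs receive. *Weak flip codes* meet this bound with equality, and they can spread the marks as evenly as possible. The argument covers both code sizes and all blocklengths at once. It also identifies all optimal codes.

# 1 Introduction

Codes of smallest error probability are known for few combinations of channel, code size, and blocklength. One such case is the BEC with three or four codewords. The main optimality theorem of Lin, Moser, and Chen [1, Th. 52] states that one cannot do better than to repeat three particular columns cyclically.

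The difficulty lies in excluding nonlinear codes with four codewords. Their error probability is an alternating sum in which unbalanced columns, such as $(0\,0\,0\,1)^{\mathsf T}$, contribute with both signs. We avoid this sum altogether. The column $(0\,0\,0\,1)^{\mathsf T}$ contains three pairs of equal entries, but any two of these equalities imply the third. If we retain only two of them, then nothing is counted twice and no correction terms are needed. Moreover, every column now carries exactly two pairs, whether it is balanced or not. It only remains to distribute a fixed total evenly.

Section 2 fixes the model and the codes, and Section 3 discusses earlier work. The key inequality is derived in Section 4 and the theorem in Section 5.1. Section 5.2 collects two by-products. The complete proof consists of Lemmas 2 and 5 and the proof of Theorem 6, and it relies on no cited result.

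Regarding notation, codewords $\mathbf{x}$ are rows and vectors $\mathbf{c}$ are columns. Sets of positions are written in calligraphic letters. A *pair* $p$ is a two-element subset of $\{1,\ldots,\mathsf{M}\}$, and sums over $p$ run over all $\binom{\mathsf{M}}{2}$ pairs. We set $0^0\triangleq 1$.

# 2 Setup and Definitions

## 2.1 Codes on the BEC

The BEC erases each transmitted bit independently with probability $0\le\delta<1$ and delivers the other bits unchanged. The receiver sees which positions were erased.

**Definition 1.** An $(\mathsf{M},n)$ *code* $\mathscr{C}$ is a binary $\mathsf{M}\times n$ matrix whose rows $\mathbf{x}_1,\ldots,\mathbf{x}_{\mathsf{M}}$, not necessarily distinct, are the codewords. Its *average error probability* $P_{\mathrm e}(\mathscr{C})$ refers to equally likely messages and maximum likelihood (ML) decoding, with ties resolved arbitrarily. The code is *optimal* if no $(\mathsf{M},n)$ code has a smaller $P_{\mathrm e}$.

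For $\mathcal{S}\subseteq\{1,\ldots,n\}$, let $N(\mathcal{S})$ be the number of distinct rows of the submatrix formed by the columns in $\mathcal{S}$, with $N(\emptyset)=1$. The following identity is well known (see, e.g., [2, proof of Prop. I]).

**Lemma 2.** *If $\mathcal{S}$ is the random set of unerased positions, then*

$$\mathsf{M}\,P_{\mathrm e}(\mathscr{C})=\mathsf{E}\bigl[\mathsf{M}-N(\mathcal{S})\bigr]. \tag{1}$$

*Proof:* Condition on $\mathcal{S}$, which is independent of the message. The $\mathsf{M}$ messages then produce $N(\mathcal{S})$ different outputs, and the ML decoder maps each output to one of the messages producing it. Hence exactly $N(\mathcal{S})$ messages are decoded correctly. □

## 2.2 Weak Flip Codes

**Definition 3 ([1]).** For $\mathsf{M}=4$, the *weak flip columns* are

$$\mathbf{c}_1\triangleq\begin{pmatrix}0\\0\\1\\1\end{pmatrix},\qquad \mathbf{c}_2\triangleq\begin{pmatrix}0\\1\\0\\1\end{pmatrix},\qquad \mathbf{c}_3\triangleq\begin{pmatrix}0\\1\\1\\0\end{pmatrix}. \tag{2}$$

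For $\mathsf{M}=3$, the last entry of each is deleted. A *weak flip code of type* $[t_1,t_2,t_3]$ consists of $t_i$ copies of $\mathbf{c}_i$, $i=1,2,3$.

In [1], these columns carry the indices $1,2,3$ for $\mathsf{M}=3$ and $3,5,6$ for $\mathsf{M}=4$. For both code sizes, two properties can be read off from (2):

1. Each $\mathbf{c}_i$ contains exactly $\mathsf{M}-2$ pairs of equal entries, and no three equal entries.
2. Each pair of rows agrees in exactly one of $\mathbf{c}_1,\mathbf{c}_2,\mathbf{c}_3$.

We write $\mathscr{C}^*_n$ for the code formed by the first $n$ columns of the periodic sequence $\mathbf{c}_1,\mathbf{c}_2,\mathbf{c}_3,\mathbf{c}_1,\mathbf{c}_2,\ldots$ Its type is

$$[t_1^*,t_2^*,t_3^*]=\left[\left\lfloor\frac{n+2}{3}\right\rfloor,\left\lfloor\frac{n+1}{3}\right\rfloor,\left\lfloor\frac{n}{3}\right\rfloor\right]. \tag{3}$$

# 3 Previous Results

## 3.1 The Proof of Lin, Moser, and Chen

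The column-wise description of small codes was developed in [3] and applied to the BEC in [1]. The proof in [1] is the only earlier one that we know for general $n$. It first derives an exact error formula by inclusion–exclusion over decoding regions [1, Ths. 48 and 49]. For $\mathsf{M}=4$, this is a signed sum of eleven terms in seven integer variables. Four variables are eliminated using the AM–GM inequality and a monotonicity argument, and the remaining problem is solved according to the value of $n \bmod 3$ [1, App. B]. The accompanying recursive construction is verified separately, by examining each of the seven possible new columns [1, App. A].

Integrality makes the elimination step delicate: for a code without unbalanced columns, the AM–GM equality condition [1, eq. (206)] can hold only if $3$ divides $n$. The proof below works with integers throughout.

## 3.2 Counting Arguments

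Combining (1) with $N(\mathcal{S})\le\min\{\mathsf{M},2^{|\mathcal{S}|}\}$ gives the converse of Polyanskiy, Poor, and Verdú [4, Th. 38]. Fashandi, Oveis Gharan, and Khandani [2] used the same count to show that MDS codes are optimal. This converse is in general not attained for $\mathsf{M}=3,4$. Recently, Wilde [5, Th. 7.2] treated the single case $\mathsf{M}=n=4$ by counting distinct rows.

Counting equal pairs column by column is Plotkin's idea [6], and evening out integers under a convex function is standard. What we add to these ingredients is the marking introduced next.

# 4 Column-Wise Marking of Codes

Let $\mathsf{M}\in\{3,4\}$. Three bits always contain an equal pair. Four bits either split into two equal pairs or contain three equal bits. Hence every column contains at least $\mathsf{M}-2$ pairs of equal entries, and the following definition applies to every code.

**Definition 4.** A *marking* of an $(\mathsf{M},n)$ code selects, in each column, exactly $\mathsf{M}-2$ different pairs of rows that agree in this column. We denote by $\mathcal{A}_p$ the set of positions at which the pair $p$ is marked, and put $a_p\triangleq|\mathcal{A}_p|$.

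Whatever the code and the marking,

$$\sum_p a_p=(\mathsf{M}-2)\,n. \tag{4}$$

**Lemma 5 (Marking Inequality).** *For every marked code and every nonempty $\mathcal{S}\subseteq\{1,\ldots,n\}$,*

$$\mathsf{M}-N(\mathcal{S})\ \ge\ \bigl|\{p\colon \mathcal{S}\subseteq\mathcal{A}_p\}\bigr|. \tag{5}$$

*Equality holds for weak flip codes.*

*Proof:* A pair counted on the right is marked at every position of $\mathcal{S}$. Therefore its two rows coincide on $\mathcal{S}$, and, since $\mathcal{S}\neq\emptyset$, there are at most two such pairs. One pair of coinciding rows leaves at most $\mathsf{M}-1$ distinct rows. Two different pairs, disjoint or not, leave at most $\mathsf{M}-2$. This proves (5).

In a weak flip code, by Property 1, no three rows coincide on $\mathcal{S}$. So $\mathsf{M}-N(\mathcal{S})$ is the number of pairs that coincide on $\mathcal{S}$. Again by Property 1, every pair of equal entries is marked, so these are precisely the pairs counted on the right. □

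# 5 Performance on the BEC

## 5.1 Optimal Codes for $\mathsf{M}=3,4$

**Theorem 6 ([1, Ths. 51 and 52]).** *Let $\mathsf{M}\in\{3,4\}$, $n\ge1$, and $0\le\delta<1$. The weak flip code $\mathscr{C}^*_n$ of type (3) is optimal among all linear and nonlinear $(\mathsf{M},n)$ codes. Moreover, $\mathscr{C}^*_{n+1}$ arises from $\mathscr{C}^*_n$ by appending a column that maximizes the increase in success probability.*

*Proof:* Take any $(\mathsf{M},n)$ code $\mathscr{C}$ and any marking. Then

$$\begin{aligned}
\mathsf{M}\,P_{\mathrm e}(\mathscr{C})
&\ge(\mathsf{M}-1)\Pr[\mathcal{S}=\emptyset]+\sum_p\Pr[\emptyset\ne\mathcal{S}\subseteq\mathcal{A}_p] &&\qquad(6)\\
&=(\mathsf{M}-1)\,\delta^n+\sum_p\bigl(\delta^{\,n-a_p}-\delta^n\bigr). &&\qquad(7)
\end{aligned}$$

Here, (6) follows from Lemmas 2 and 5 and is an equality for weak flip codes; and (7) holds because $\mathcal{S}\subseteq\mathcal{A}_p$ means that the $n-a_p$ positions outside $\mathcal{A}_p$ are erased.

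We minimize (7) over all integers $0\le a_p\le n$ that satisfy (4). If two of them, $a$ and $b$, satisfy $a\ge b+2$, then replacing them by $a-1$ and $b+1$ lowers (7) by

$$(1-\delta)\bigl(\delta^{\,n-a}-\delta^{\,n-b-1}\bigr)\ge0. \tag{8}$$

Each such step reduces $\sum_p a_p^2$, so we eventually reach numbers that differ pairwise by at most one. These are determined up to order by (4), and therefore they minimize (7).

For $\mathscr{C}^*_n$, Properties 1 and 2 show that each $a_p$ is one of $t_1^*,t_2^*,t_3^*$, and these differ by at most one. Thus $\mathscr{C}^*_n$ minimizes (7) and meets (6) with equality, so it is optimal.

Finally, $\mathscr{C}^*_{n+1}$ extends $\mathscr{C}^*_n$ by one column. Being the best of all codes of length $n+1$, it is in particular a best such extension. □

Evaluating (7) gives the minimum error probability:

$$P_{\mathrm e}(\mathscr{C}^*_n)=\begin{cases}\frac13\Bigl(\sum_{i=1}^3\delta^{\,n-t_i^*}-\delta^n\Bigr)&\text{if }\mathsf{M}=3,\\[6pt] \frac14\Bigl(2\sum_{i=1}^3\delta^{\,n-t_i^*}-3\delta^n\Bigr)&\text{if }\mathsf{M}=4.\end{cases} \tag{9}$$

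## 5.2 Two By-Products

The freedom in choosing the marking shows that there are essentially no other optimal codes.

**Corollary 7.** *Let $\mathsf{M}\in\{3,4\}$, $n\ge2$, and $0<\delta<1$. A code is optimal if, and only if, flipping its columns that begin with a one yields a weak flip code whose type is a permutation of (3).*

*Proof:* Flipping a column does not change $N(\mathcal{S})$, so the proof of Theorem 6 shows that the stated codes are optimal.

Conversely, consider an optimal code. It meets (6) with equality for every marking. As every $\mathcal{S}$ has positive probability, (5) is an equality for every marking and every nonempty $\mathcal{S}$. Taking $|\mathcal{S}|=1$ shows that no column is constant.

Suppose that $\mathsf{M}=4$ and that three rows agree at position $j$. At any other position $j'$, some pair $p$ of these three rows agrees. Choose a marking that includes $p$ at $j'$ and uses the other two pairs of the three rows at $j$. For $\mathcal{S}=\{j,j'\}$, the right side of (5) counts $k\le1$ pairs, and $p$ is not among them. Together with $p$, we have $k+1\le2$ different pairs that coincide on $\mathcal{S}$. Hence $\mathsf{M}-N(\mathcal{S})\ge k+1$, a contradiction.

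So, after flipping, all columns are weak flip columns. Since (8) is strict for $0<\delta<1$, their multiplicities differ by at most one. □

**Remark 8.** The exact error formula [1, Th. 49] was not needed above, but it too follows quickly from Lemma 2, for every $\mathsf{M}$. A class of $h$ rows that coincide on $\mathcal{S}$ contributes $h-1=\sum_{r=2}^{h}(-1)^r\binom hr$ to $\mathsf{M}-N(\mathcal{S})$. Thus $\mathsf{M}-N(\mathcal{S})$ is the sum of $(-1)^{|\mathcal{I}|}$ over all sets $\mathcal{I}$ of at least two rows that coincide on $\mathcal{S}$. Taking expectations gives

$$P_{\mathrm e}(\mathscr{C})=\frac1{\mathsf{M}}\sum_{\substack{\mathcal{I}\subseteq\{1,\ldots,\mathsf{M}\}:\\|\mathcal{I}|\ge2}}(-1)^{|\mathcal{I}|}\,\delta^{\,d_{\mathcal{I}}}, \tag{10}$$

where the *$|\mathcal{I}|$-wise Hamming distance* $d_{\mathcal{I}}$ is the number of positions at which the rows in $\mathcal{I}$ do not all agree. △

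# 6 Conclusion

The optimality of $\mathscr{C}^*_n$ has a simple reason. Every column must leave $\mathsf{M}-2$ pairs of codewords unseparated. Weak flip columns leave no others, and cycling through them shares this burden evenly among the pairs.

For $\mathsf{M}\ge5$, every binary column contains three equal entries, so the argument for equality in Lemma 5 no longer applies. We make no claim about the conjectures of [1] for five and six codewords.

# References

[1] Hsuan-Yin Lin, Stefan M. Moser, and Po-Ning Chen, "Weak flip codes and their optimality on the binary erasure channel," *IEEE Transactions on Information Theory*, vol. 64, pp. 5191–5218, July 2018. Numbering and comments refer to arXiv:1711.03310, manuscript dated 15 June 2017.

[2] Shervan Fashandi, Shahab Oveis Gharan, and Amir K. Khandani, "Optimal coding for the erasure channel with arbitrary alphabet size," arXiv:0805.4440, May 2008.

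[3] Po-Ning Chen, Hsuan-Yin Lin, and Stefan M. Moser, "Optimal ultrasmall block-codes for binary discrete memoryless channels," *IEEE Transactions on Information Theory*, vol. 59, no. 11, pp. 7346–7378, November 2013.

[4] Yury Polyanskiy, H. Vincent Poor, and Sergio Verdú, "Channel coding rate in the finite blocklength regime," *IEEE Transactions on Information Theory*, vol. 56, no. 5, pp. 2307–2359, May 2010.

[5] Mark M. Wilde, "Finite-blocklength classical communication over the quantum erasure channel with and without classical feedback," arXiv:2610.00440, October 2026.

[6] Morris Plotkin, "Binary codes with specified minimum distance," *IRE Transactions on Information Theory*, vol. 6, no. 4, pp. 445–450, September 1960.
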